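\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Qcal}{\mathscr{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{Hilbert's tenth problem for some sextic rings of integers through the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

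\begin{abstract}
We give a short proof that $\Z$ is Diophantine in the ring of integers of $\Q(\sqrt[3]{p},\sqrt{-q})$ for all odd primes $p\equiv 2,5\bmod 9$ and all primes $q\equiv 11\bmod 12$. This yields a theorem of Garcia-Fritz and Pasten, with larger densities. The required rank conditions are checked by hand on the curve $x^3+y^3=z^3$, using a classical descent and a parity count of Heegner points modulo $q$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Davis, Putnam, Robinson \cite{DPR} and Matiyasevich \cite{Mat}, no algorithm decides which polynomial equations have a solution in $\Z$. This negative answer to Hilbert's tenth problem passes to the ring of integers $O_K$ of a number field $K$ as soon as $\Z$ is Diophantine in $O_K$ (cf.\ Section \ref{SecDioph}). Denef and Lipshitz \cite{DL} conjectured that this always happens. The results on their conjecture that are relevant here cover the following fields:
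\begin{itemize}
\item[(i)] Totally real fields and their quadratic extensions \cite{DL,Denef}.
\item[(ii)] Fields with exactly one complex place \cite{Pheidas,ShlH10,Videla}.
\item[(iii)] The fields $\Q(\sqrt[3]{p},\sqrt{-q})$, for $p$ and $q$ in explicit Chebotarev sets of primes of densities $5/16$ and $1/12$. This is the main theorem of Garcia-Fritz and Pasten \cite[Theorem 1.2]{GFP}. Kundu, Lei and Sprung \cite{KLS} gave a more direct proof, with densities $9/16$ and $7/48$.
\item[(iv)] All number fields, by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}; see also Zywina \cite{Zywina}.
\end{itemize}

The aim of this note is a simple proof of the theorem of Garcia-Fritz and Pasten, in the following form.

\begin{theorem}\label{ThmMain}
Consider the sets of primes
$$
\Pcal=\{p>2 : p\equiv 2\mbox{ or }5\bmod 9\},\qquad \Qcal=\{q: q\equiv 11\bmod 12\}.
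$$
Let $p\in\Pcal$, $q\in\Qcal$ and $K=\Q(\sqrt[3]{p},\sqrt{-q})$. Then $\Z$ is Diophantine in $O_K$, and Hilbert's tenth problem for $O_K$ is unsolvable.

The sets $\Pcal$ and $\Qcal$ are Chebotarev sets of densities $1/3$ and $1/4$. They contain explicit Chebotarev sets of densities exactly $5/16$ and $1/12$ respectively.
\end{theorem}

As in \cite{GFP}, it suffices to find an elliptic curve of rank zero over $\Q(\sqrt[3]{p})$ and of positive rank over $\Q(\sqrt{-q})$. We take the Fermat cubic. Jha, Kundu and Majumdar \cite[Section 3]{JKM} observed that it satisfies the first condition for $p\in\Pcal$, by the results of P\'epin, Sylvester and Lucas on sums of two cubes. For the second condition they used the non-vanishing of derivatives of $L$-functions, which gives infinitely many quadratic fields but no congruence class of primes.

Our contribution is a direct proof of the second condition for every $q\in\Qcal$. The Fermat cubic is the modular curve $X_0(27)$, and $\Q(\sqrt{-q})$ supplies an odd number of Heegner points on it. Modulo $q$ these points are symmetric under negation. For the right choice of origin none of them reduces to zero, and then their sum reduces to a point of order $2$. The curve has no point of order $2$ over $\Q(\sqrt{-q})$, so the sum has infinite order.

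This argument has several ancestors. The use of an odd class number together with the Fricke involution comes from Birch's lemma \cite{Birch}, after Heegner (cf.\ \cite[Section 2]{CLTZ}). That lemma needs a rational torsion point of even order, so it does not apply to the Fermat cubic. Pairing off CM points modulo a ramified prime is a device of Elkies \cite{Elkies}. The comparison of two quadratic orders acting on one supersingular curve is familiar from Gross and Zagier \cite{GZ}, and supersingular reduction is used by Dasgupta and Voight \cite{DV} to detect non-torsion points on cubic twists. Finally, Morton \cite{Morton} constructed non-trivial points on the Fermat cubic over imaginary quadratic fields in which $3$ splits, assuming that the class number is prime to $3$ or that a further congruence holds. We need no such assumption.

\section{Preliminaries on complex multiplication}\label{SecPrelim}

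We fix $\Qbar\subseteq\C$ and collect the classical facts needed in Section \ref{SecPos}.

\subsection{Endomorphisms}\label{ParEnd}
Let $A$ be an elliptic curve over an algebraically closed field $k$. For $\gamma\in\End(A)$ with dual $\hat\gamma$, the trace $\tr\gamma=\gamma+\hat\gamma$ is an integer, it is additive in $\gamma$, and
\begin{equation}\label{EqHasse}
(\tr\gamma)^2\le 4\deg\gamma .
\end{equation}
If $\gamma^2=-n$ for an integer $n>0$, then $\deg\gamma=n$ and $\hat\gamma=-\gamma$. The action on invariant differentials is a ring homomorphism $\End(A)\to k$. See \cite[III.4--III.6, V.1]{Sil1}.

\subsection{CM curves}\label{ParCM}
Let $R$ be an order in an imaginary quadratic field $L$. The number of isomorphism classes of elliptic curves $A$ over $\Qbar$ with $\End(A)\simeq R$ is the class number of $R$. We always identify $\End(A)$ with $R$ through the action on differentials. These curves have good reduction at every prime of $\Qbar$, and their endomorphisms reduce with them. If $R=O_L$, they are the curves $\C/\afrak$ for the fractional ideals $\afrak$ of $L$, and their $j$-invariants lie in the Hilbert class field of $L$. See \cite[Chapter II]{Sil2} and \cite[\S\S 10--11]{Cox}.

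The order $\Z[(1+\sqrt{-27})/2]$ has class number one. By genus theory, $\Q(\sqrt{-q})$ has odd class number for every prime $q\equiv 3\bmod 4$ (cf.\ \cite[\S 3, \S 7]{Cox}).

\subsection{The Fermat cubic}\label{ParFermat}
From now on $E$ is the elliptic curve
$$
E:\ x^3+y^3=z^3,\qquad 0_E=(1:-1:0).
$$
This equation is smooth over $\Z[1/3]$, and negation exchanges $x$ and $y$. Hence, over a field of characteristic different from $2$ and $3$,
\begin{equation}\label{EqTwo}
\mbox{the points of order $2$ of $E$ are the points $(1:1:z)$ with $z^3=2$.}
\end{equation}

\subsection{The modular curve $X_0(27)$}\label{ParModular}
The curve $X_0(27)$ has a smooth projective model over $\Z[1/3]$. Over an algebraically closed field of characteristic different from $3$, its non-cuspidal points are the isomorphism classes of pairs $(A,C)$, where $A$ is an elliptic curve and $C\subseteq A$ is cyclic of order $27$. This description is compatible with Galois conjugation and with reduction (cf.\ \cite[\S\S 8--9]{DI}). For a cyclic isogeny $\phi:A\to A'$ of degree $27$, the Fricke involution $w$ exchanges $(A,\ker\phi)$ and $(A',\ker\hat\phi)$.

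Over $\Q$ the curve $X_0(27)$ has the equation $v^2+v=u^3-7$ (cf.\ \cite{Ligozat}). This can be written as $(v+5)^3+(4-v)^3=(3u)^3$, so $X_0(27)$ is isomorphic to $E$. We normalize the isomorphism using a CM point rather than a cusp. Let $B$ be the unique elliptic curve over $\Qbar$ with $\End(B)=\Z[(1+\sqrt{-27})/2]$.

\begin{lemma}\label{LemmaOrigin}
There is an isomorphism $X_0(27)\simeq E$ over $\Z[1/3]$ under which $(B,\ker\sqrt{-27})$ corresponds to $0_E$ and $w$ corresponds to negation.
\end{lemma}

\begin{proof}
The endomorphism $\beta=\sqrt{-27}$ of $B$ has degree $27$ and is not divisible by $3$ in $\End(B)$, so its kernel is cyclic. The point $(B,\ker\beta)$ is rational, because $B$ is unique and $\pm\beta$ are its only endomorphisms with square $-27$. It is fixed by $w$, because $\hat\beta=-\beta$. After a translation, our isomorphism over $\Q$ sends this point to $0_E$. Then $w$ is an automorphism of order $2$ of the elliptic curve $E$, hence it is $-1$. The isomorphism extends over $\Z[1/3]$ by uniqueness of the smooth projective model of an elliptic curve.
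\end{proof}

We identify $X_0(27)$ with $E$ in this way.

\section{From ranks to Diophantine definitions}\label{SecDioph}

\subsection{The standard reduction}
A subset of a ring $R$ is \emph{Diophantine} in $R$ if it is the projection to one coordinate of the set of solutions in $R$ of a finite system of polynomial equations over $R$. We use the same two definability theorems as \cite{GFP} and \cite{KLS}. The second one extends results of Poonen \cite{Poonen} and of Cornelissen, Pheidas and Zahidi \cite{CPZ}.

\begin{theorem}[Pheidas \cite{Pheidas}, Shlapentokh \cite{ShlH10}, Videla \cite{Videla}]\label{ThmPSV}
If a number field $F$ has exactly one complex place, then $\Z$ is Diophantine in $O_F$.
\end{theorem}

\begin{theorem}[Shlapentokh \cite{ShlE}]\label{ThmShl}
Let $F\subseteq K$ be number fields. If some elliptic curve $E'$ over $F$ has $\rk E'(K)=\rk E'(F)>0$, then $O_F$ is Diophantine in $O_K$.
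\end{theorem}

They are combined by the twisting argument of \cite[Proposition 3.3]{GFP}, which we repeat.

\begin{proposition}\label{PropReduction}
Let $p$ and $q$ be primes, and let $F=\Q(\sqrt[3]{p})$, $L=\Q(\sqrt{-q})$ and $K=FL$. If $\rk E(F)=0$ and $\rk E(L)>0$, then $\Z$ is Diophantine in $O_K$.
\end{proposition}

\begin{proof}
Let $E'$ be the quadratic twist of $E$ by $-q$. Since $K=F(\sqrt{-q})$ is quadratic over $F$,
$$
0<\rk E(K)=\rk E'(K)=\rk E'(F)+\rk E(F)=\rk E'(F).
$$
Thus $O_F$ is Diophantine in $O_K$ by Theorem \ref{ThmShl}. Theorem \ref{ThmPSV} gives a system of equations defining $\Z$ in $O_F$. Adding the condition that each of its variables lies in $O_F$ defines $\Z$ in $O_K$.
\end{proof}

\subsection{Comparison with earlier proofs}
All the proofs in items (iii) and (iv) of the introduction pass through a criterion such as Theorem \ref{ThmShl}. They differ in how the ranks are controlled.

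In \cite{GFP}, rank zero comes from cyclotomic Iwasawa theory, which \cite{KLS} replaces with a formula for the growth of Selmer groups in Kummer extensions. In both papers positive rank comes from the congruences of Kriz and Li \cite{KrizLi} for $2$-adic logarithms of Heegner points, and the hypotheses on the auxiliary curves are verified by computer. The proofs of (iv) control Selmer groups in families over number fields and then require simultaneous prime values of linear forms. In particular, the short proof in \cite{ABHS} rests on Yu's theorem on Selmer ranks of twists of Jacobians, and on a three-primes theorem over number fields obtained from the circle method or from Kai's extension of the Green--Tao--Ziegler theorem.

The next two sections use no Selmer groups, $L$-functions, additive prime number theory or machine computation. Beyond basic algebraic number theory, they need only Section \ref{SecPrelim} and Euler's theorem that $E(\Q)$ has three points. The argument is specific to the fields at hand and does not reprove (iv). Also, our sets $\Pcal$ and $\Qcal$ are not the ones constructed in \cite[Section 6]{GFP}, which are defined by Frobenius traces of a curve of conductor $557$.

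\section{Preserving rank zero: descent in the Eisenstein integers}\label{SecZero}

The following result is known (cf.\ \cite[Section 3]{JKM}). We include its proof so that the whole argument is visible.

\begin{theorem}\label{ThmZero}
For every $p\in\Pcal$ we have $\rk E(\Q(\sqrt[3]{p}))=0$.
\end{theorem}

\subsection{The descent}
Let $\omega$ be a primitive cube root of unity and $k=\Q(\omega)$. In the identity
\begin{equation}\label{EqFactor}
r^3+s^3=(r+s)(\omega r+\omega^2s)(\omega^2r+\omega s)
\end{equation}
the three factors on the right add up to zero. The next lemma is the descent of P\'epin, Sylvester and Lucas, as arranged by Monsky \cite{Monsky}.

\begin{lemma}\label{LemmaDescent}
Let $p\in\Pcal$ and $i\in\{1,2\}$. There are no $a,b,c\in k^\times$ such that $a+b+c=0$ and $abc/p^i$ is a cube in $k$. In particular, $r^3+s^3=p^i$ has no solution in $k$.
\end{lemma}

\begin{proof}
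Suppose that such a triple exists. The conditions are invariant under scaling, so we can choose one in $\Z[\omega]$ with $|abc|$ minimal. Then $a,b,c$ are pairwise coprime. The prime $p$ is inert in $\Z[\omega]$ and divides $abc$; say $p\mid c$. By unique factorization, $a$ and $b$ are cubes up to units. After scaling by a unit we have $a=r^3$ and $b=\zeta s^3$, with $r,s\in\Z[\omega]$ and $\zeta^3=1$.

Now $\zeta\equiv(-r/s)^3\bmod p$. If $\zeta\ne1$, then $-r/s$ has order $9$ in $(\Z[\omega]/p)^\times$, which is impossible as $9\nmid p^2-1$. So $\zeta=1$. The factors in \eqref{EqFactor} then have product $-c=abc/(-rs)^3$, so they form another triple of the same kind. By minimality $r$ and $s$ are units. Hence $a,b\in\{\pm1\}$ and $c=\pm2$, contradicting $p\mid c$.

The last assertion follows by applying \eqref{EqFactor} to a solution.
\end{proof}

\subsection{Rank zero over the cubic field}

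\begin{proof}[Proof of Theorem \ref{ThmZero}]
Put $\theta=\sqrt[3]{p}$ and let $\sigma\in\Gal(k(\theta)/k)$ send $\theta$ to $\omega\theta$. The map $\rho(x:y:z)=(\omega x:\omega y:z)$ is an automorphism of $E$ of order $3$, so $1+\rho+\rho^2=0$. It commutes with $\sigma$. Given $P\in E(\Q(\theta))$, define
$$
P_i=P+\rho^i\sigma P+\rho^{2i}\sigma^2P\qquad(i=0,1,2).
$$
Then $3P=P_0+P_1+P_2$ and $\sigma P_i=\rho^{-i}P_i$.

The point $P_0$ is the trace of $P$, so it is one of the three points of $E(\Q)$. If $P_i=(x:y:1)$ for $i=1$ or $2$, then $r=\theta^ix$ and $s=\theta^iy$ are fixed by $\sigma$ and satisfy $r^3+s^3=p^i$, contrary to Lemma \ref{LemmaDescent}. So $P_1$ and $P_2$ are among the three points with $z=0$. It follows that $3E(\Q(\theta))$ is finite.
\end{proof}

\section{Achieving positive rank: Heegner points modulo $q$}\label{SecPos}

\begin{theorem}\label{ThmPos}
For every $q\in\Qcal$ we have $\rk E(\Q(\sqrt{-q}))>0$.
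\end{theorem}

Throughout this section $q\in\Qcal$, $L=\Q(\sqrt{-q})$, and $H$ is the Hilbert class field of $L$.

\subsection{Heegner points}
As $q\equiv3\bmod 4$, we have $O_L=\Z[(1+\sqrt{-q})/2]$ and the class number $h$ of $L$ is odd. As $q\equiv2\bmod3$, the prime $3$ splits in $L$, so $(27)=\nfrak\bar\nfrak$ with $O_L/\nfrak\simeq\Z/27\Z$. Consider the set of $h$ Heegner points
$$
S=\{(A,A[\nfrak]) : \End(A)=O_L\}\subseteq X_0(27)(\Qbar)=E(\Qbar).
$$
The Galois action on these points is well known (cf.\ \cite{Gross}).

\begin{lemma}\label{LemmaGalois}
We have $S\subseteq E(H)$. An element $\sigma\in\Gal(\Qbar/\Q)$ maps $S$ onto $S$ if it is trivial on $L$, and onto $-S$ otherwise.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ sends $(A,A[\nfrak])$ to $(A^\sigma,A^\sigma[\nfrak^\sigma])$. If $\sigma$ is trivial on $H$, then $A^\sigma\simeq A$ and $\nfrak^\sigma=\nfrak$, so the point is fixed. In general, $\sigma S=S$ if $\sigma$ is trivial on $L$, and otherwise $\sigma S$ is the set $\bar S$ defined with $\bar\nfrak$ in place of $\nfrak$. The dual of the isogeny $\C/\afrak\to\C/\nfrak^{-1}\afrak$ has kernel $27^{-1}\afrak/\nfrak^{-1}\afrak$, which is the $\bar\nfrak$-torsion of $\C/\nfrak^{-1}\afrak$. Thus $\bar S=wS=-S$ by Lemma \ref{LemmaOrigin}.
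\end{proof}

\subsection{Reduction at the ramified prime}
Fix a prime $\qfrak$ of $\Qbar$ above $q$. All reductions are taken modulo $\qfrak$.

\begin{lemma}\label{LemmaKey}
No point of $S$ reduces to $0_E$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{LemmaOrigin}, some $(A,A[\nfrak])\in S$ and $(B,\ker\sqrt{-27})$ reduce to the same pair $(\tilde A,C)$ over $\overline{\F}_q$, up to isomorphism. Reducing $\sqrt{-q}\in\End(A)$ and $\sqrt{-27}\in\End(B)$ gives $\alpha,\beta\in\End(\tilde A)$ with
$$
\alpha^2=-q,\qquad \beta^2=-27,\qquad \alpha C\subseteq C,\qquad \beta C=0,
$$
and both $1+\alpha$ and $1+\beta$ are divisible by $2$ in $\End(\tilde A)$. Since $\hat\alpha=-\alpha$ and $\hat\beta=-\beta$, the integer $t=\tr(\alpha\beta)$ equals $\alpha\beta+\beta\alpha$. It has three properties:
\begin{itemize}
\item $t\ne0$, because $(1+\alpha)(1+\beta)$ is divisible by $4$ and has trace $2+t$.
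\item $27\mid t$, because $\alpha\beta+\beta\alpha$ kills the cyclic group $C$ of order $27$.
\item $q\mid t$. Indeed, $\alpha$ acts on invariant differentials by a scalar whose square is $-q=0$ in $\overline{\F}_q$. So $\alpha$ acts as zero, and then so does $t$.
\end{itemize}
Therefore $t^2\ge(27q)^2>4\cdot27q=4\deg(\alpha\beta)$, which contradicts \eqref{EqHasse}.
\end{proof}

\subsection{A point of infinite order}

\begin{proof}[Proof of Theorem \ref{ThmPos}]
Let $P\in E(L)$ be the sum of the points of $S$ (cf.\ Lemma \ref{LemmaGalois}). We compute its reduction.

The prime $(\sqrt{-q})$ of $L$ is principal, so it splits completely in $H$. Hence every point of $S$ reduces into $E(\F_q)$. For $U\in E(\F_q)$, let $m(U)$ be the number of points of $S$ reducing to $U$. Since $q$ ramifies in $L$, the inertia group of $\qfrak$ contains an element which is non-trivial on $L$. This element maps $S$ onto $-S$ and does not change reductions, so
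$$
m(U)=m(-U)\quad\mbox{for all }U\in E(\F_q).
$$
Moreover, $m(0_E)=0$ by Lemma \ref{LemmaKey}. As $q\equiv2\bmod3$, the number $2$ has exactly one cube root in $\F_q$, so by \eqref{EqTwo} the group $E(\F_q)$ has exactly one point $T$ of order $2$. Pairing $U$ with $-U$, we find that $m(T)\equiv h\equiv1\bmod2$, and that $P$ reduces to
$$
\sum_{U}m(U)\,U=m(T)\,T=T.
$$
If $P$ had finite order, that order would be even, and $E(L)$ would contain a point of order $2$. This is impossible by \eqref{EqTwo}, since $2$ is not a cube in the quadratic field $L$.
\end{proof}

\section{Densities and Hilbert's tenth problem}\label{SecProof}

A \emph{Chebotarev set} is a set of primes which, up to finitely many exceptions, is defined by a condition on the Frobenius class in a finite Galois extension of $\Q$. In particular, the primes in a union of $c$ invertible residue classes modulo $n$ form a Chebotarev set for the $n$-th cyclotomic field, of density $c/\varphi(n)$.

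\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Theorems \ref{ThmZero} and \ref{ThmPos}, Proposition \ref{PropReduction} applies, and $\Z$ is Diophantine in $O_K$. An algorithm for solvability over $O_K$ would then decide solvability over $\Z$, so there is none \cite{Mat}.

The sets $\Pcal$ and $\Qcal$ are Chebotarev sets of densities $2/\varphi(9)=1/3$ and $1/\varphi(12)=1/4$. Their subsets
$$
\{p\in\Pcal : p\not\equiv1\bmod17\}\qquad\mbox{and}\qquad\{q\in\Qcal: q\equiv11\bmod36\}
$$
are Chebotarev sets of densities $30/\varphi(153)=5/16$ and $1/\varphi(36)=1/12$.
\end{proof}

\end{document}
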